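\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}

\title{\bfseries A Short Analysis of Radial Colouring\\ for Hyperbolic Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lakis, Lengler and Pittet showed that a hyperbolic random graph of degeneracy $\kappa$ can be coloured in the CONGEST model with $(1+\eps)\kappa$ colours in $O((\log\log n)^2)$ rounds, with $O(\kappa\log\log n)$ colours in $O(\log\log n)$ rounds, and with $\kappa^{1+\eps}$ colours in $O(1)$ rounds. We give a short, self-contained proof of all three bounds for their algorithms. These algorithms split the vertices into bands by degree. We attach a single parameter to each band, bound it by one geometric lemma, and colour every band in every regime by one probabilistic lemma. The same lemmas show that, after a small change to the algorithm, $(1+\eps)\kappa$ colours already suffice for $O(\log\log n)$ rounds.
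\end{abstract}

\section{Introduction}

In distributed vertex colouring, the vertices of a graph must agree on a proper colouring by exchanging messages with their neighbours in synchronous rounds. The CONGEST model limits each message to $O(\log n)$ bits. Most algorithms use about $\Delta$ colours, where $\Delta$ is the maximum degree. For networks with heavy-tailed degrees this can be far more than the chromatic number $\chi$.

\emph{Hyperbolic Random Graphs (HRG)}~\cite{KPKVB} are a standard model of such networks. Maus and Ruff~\cite{MR} showed that they can be coloured with polynomially fewer than $\Delta$ colours by RCTDEG, a random colour trial in which the vertex of larger degree wins each conflict. Lakis, Lengler and Pittet~\cite{LLP} then brought the palette down to almost the \emph{degeneracy} $\kappa$, the largest minimum degree of an induced subgraph. Their \emph{Sequential Radial Colouring (SRC)} groups the vertices into bands by degree and runs RCTDEG on one band after another, starting with the largest degrees. Their \emph{Parallel Radial Colouring (PRC)} runs many bands at once on disjoint palettes.

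\textbf{Our contribution.} We give a short proof of the main theorem of~\cite{LLP}. Apart from elementary hyperbolic geometry, the only outside facts we use are the Mecke formula and a tail bound for Poisson variables.

\textbf{Our simplification.} The analysis in~\cite{LLP} tracks three degree parameters and estimates the size of every band. It argues separately for the innermost, intermediate and outermost bands, and does so once for each of the two SRC regimes. We track one parameter, the \emph{load} of a band. An averaging inequality compares the load directly with $\kappa$, so we need neither band sizes nor earlier estimates of $\kappa$ and $\chi$. One colouring lemma then replaces all six region-wise arguments.

\begin{theorem}[{\cite[Theorem~1.1]{LLP}}]\label{thm:main}
Fix $\eps>0$. Let $G$ be an HRG with degeneracy $\kappa$, and let $\Psi$ be the palette. The following hold with probability $1-O(1/n)$.
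\begin{enumerate}
\item For $|\Psi|\ge(1+\eps)\kappa$, SRC colours $G$ in $O((\log\log n)^2)$ rounds.
\item For $|\Psi|=\Omega(\kappa\log\log n)$, PRC colours $G$ in $O(\log\log n)$ rounds.
\item For $|\Psi|\ge\kappa^{1+\eps}$, SRC colours $G$ in $O(1)$ rounds.
\end{enumerate}
The algorithms work in the CONGEST model, and their local computation is efficient.
\end{theorem}

In the main text we choose the degree thresholds by simple formulas. Appendix~\ref{app:original} checks that the proof also covers the thresholds chosen in~\cite{LLP}. Corollary~\ref{cor:hybrid} obtains the palette of item~1 together with the running time of item~2.

\subsection{Formal definition of Hyperbolic Random Graphs}

Fix $\alpha\in(1/2,1)$ and $C\in\mathbb R$, and put $R=2\log n+C$ and $\beta=\alpha-1/2$.

\textbf{Vertex set.} The set $V$ is a rotation-invariant Poisson point process on the hyperbolic disk of radius $R$. We write $r(v)$ for the radius of $v$, that is, its distance from the origin, and $B(q)$ for the set of points of radius at most $q$. The expected number of vertices in $B(q)$ is
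\[
M(q)=n\,\frac{\cosh(\alpha q)-1}{\cosh(\alpha R)-1}.
\]
Hence $M(q)\sim ne^{-\alpha(R-q)}$ as $q\to\infty$, and in particular $M(R/2)=\Theta(n^{1-\alpha})$.

\textbf{Edge set.} Two vertices are adjacent when their distance is at most $R$. The distance $d$ between points with radii $r,s$ and angular difference $\varphi\in[0,\pi]$ is given by
\begin{equation}\label{eq:cos}
\cosh d=\cosh(r-s)+2\sinh r\,\sinh s\,\sin^2(\varphi/2).
\end{equation}

\section{Roadmap of the analysis}

The \emph{load} of a band is the largest number of neighbours that one of its vertices has in that band and the earlier ones. Only these neighbours can deny the vertex a colour.

\textbf{From the geometry to the load.} A fixed point is more likely to be adjacent to a random vertex near the origin than to one farther out. So when a centred ball grows, the expected number of neighbours of the point in the ball grows by at most the same factor as the expected number of vertices in it. Consequently, a band of radial width $w$ has load at most about $e^{\alpha w}\kappa$. This settles item~3, and it settles the bands near radius $R/2$ in items~1 and~2. Farther out, a crude integral bound shows that the widths may grow geometrically. Both bounds are in Lemma~\ref{lem:load}.

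\textbf{From the load to the running time.} Suppose that the load is a constant factor below the palette size. If every active vertex fails a trial with probability at most $p$, then a union bound shows that constantly many trials improve $p$ to $p^2$. Thus $O(\log\log n)$ trials make $p$ polynomially small, and constantly many more finish the band. With a polynomially larger palette, only this last step is needed. This is Lemma~\ref{lem:band}.

\section{Discussion and open problems}

It is known that $\kappa\le((4/3)^\alpha+o(1))\chi$ with probability $1-o(1)$~\cite{BMRS}. For small $\eps$, item~1 and Corollary~\ref{cor:hybrid} therefore need fewer than $\frac43\chi$ colours. An analysis by loads cannot go below $\kappa$ colours: for any partition into bands, the last band that meets a subgraph of minimum degree $\kappa$ has load at least $\kappa$. We leave open whether an equally simple algorithm can use fewer than $\kappa$ colours. We do not revisit the separate results of~\cite{LLP} on cliques.

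\section{Further related work on distributed colouring}

\paragraph{Colouring HRG.} The algorithms SRC and PRC are due to~\cite{LLP}. The use of the degree as a proxy for the radius comes from~\cite{MR,LLP}. The estimates in Lemma~\ref{lem:F}(b),(c) go back to Gugelmann, Panagiotou and Peter~\cite{GPP}. Lemma~\ref{lem:kappa} and its proof are due to Baguley, Maus, Ruff and Skretas~\cite{BMRS}, and the same argument is used in~\cite{LLP}. We include proofs of all of these. Other symmetry-breaking problems on HRG are studied in~\cite{MRSS}.

\paragraph{Colouring with slack.} Halld\'orsson, Kuhn, Maus and Tonoyan~\cite{HKMT} observed that random colour trials square the ratio of uncoloured degree to slack. This recurrence also drives the analysis in~\cite{LLP}, and Lemma~\ref{lem:band} is a version of it. Revealing colour choices in priority order is an idea of Barenboim, Elkin, Pettie and Schneider~\cite{BEPS}, also used in~\cite{MR,LLP}.

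\paragraph{Colouring by layers.} Colouring sparse graphs layer by layer goes back to the $H$-partitions of Barenboim and Elkin~\cite{BE}. Disjoint palettes of summable sizes, as in Corollary~\ref{cor:hybrid}, were used by Ghaffari and Lymouri~\cite{GL}.

\section{Preliminaries}

\paragraph{Notation and terminology.} Throughout, $n$ is sufficiently large. An event holds \emph{with extremely high probability} (w.e.h.p.) if it fails with probability $n^{-\omega(1)}$. For example, $|V|\le2n$ w.e.h.p. For $r,q\in[0,R]$, let $F(r,q)$ be the expected number of vertices of $B(q)$ within distance $R$ of a fixed point of radius $r$. Thus $F(r,R)$ is the expected degree at radius $r$.

\begin{lemma}[Expected neighbourhoods]\label{lem:F}\leavevmode
\begin{enumerate}
\item[(a)] $F(r,q)$ is non-increasing in $r$, and $F(r,q)/M(q)$ is non-increasing in $q>0$.
\item[(b)] $F(r,q)=O\big(ne^{-r/2-\beta(R-q)}\big)$, uniformly in $r$ and $q$.
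\item[(c)] If $r=r(n)\to\infty$, then $F(r,R)\sim\frac{2\alpha}{\pi\beta}\,ne^{-r/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P(r,s)=P(s,r)$ be the probability that two points with radii $r,s$ and uniformly random angles are within distance $R$. Then
\[
F(r,q)=\int_0^qP(r,s)M'(s)\,ds .
\]
The ball of radius $R$ around a point of the disk is convex and contains the origin. So moving a neighbour of that point straight towards the origin preserves adjacency, and $P$ is non-increasing in each argument. This gives (a), since $F(r,q)/M(q)$ is the average of $P(r,\cdot)$ over $B(q)$.

Put $z=r+s-R$. If $z\ge1$, then $r,s\ge z$ and $|r-s|\le R-z$. The largest angle that gives an edge is $\pi P(r,s)$, so~\eqref{eq:cos} yields
\[
\sin^2\Big(\frac{\pi P(r,s)}2\Big)=\frac{\cosh R-\cosh(r-s)}{2\sinh r\,\sinh s}=e^{-z}\big(1+O(e^{-z})\big).
\]
Hence $P(r,s)=O(e^{-z/2})$, which is trivially true for $z<1$ as well, and $P(r,s)\sim\frac2\pi e^{-z/2}$ as $z\to\infty$.

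Now substitute $s=R-h$, so that $z=r-h$. We have $M'(R-h)=O(ne^{-\alpha h})$, so the integrand is $O(ne^{-r/2}e^{-\beta h})$. Integrating over $h\ge R-q$ gives (b). For fixed $h$ we have $M'(R-h)\sim\alpha ne^{-\alpha h}$. So if $r\to\infty$, the integrand divided by $ne^{-r/2}$ tends to $\frac{2\alpha}\pi e^{-\beta h}$, and dominated convergence gives (c).
\end{proof}

\begin{lemma}[Concentration]\label{lem:conc}
Let $Q\subseteq[0,R]$ be a deterministic set of at most $n$ radii. W.e.h.p., uniformly for all $v\in V$ and $q\in Q$,
\[
|N(v)\cap B(q)|=F(r(v),q)\pm o\big(F(r(v),q)+\log^2n\big).
\]
\end{lemma}

\begin{proof}
Add a fixed point of radius $r$ to the process. Its number $Y$ of neighbours in $B(q)$ is Poisson with mean $\lambda=F(r,q)$, so $\Pr[|Y-\lambda|\ge t]\le2\exp(-t^2/(2\lambda+2t))$ for all $t>0$. For $t=(\lambda+\log^2n)/(\log n)^{1/4}$, this is at most $2\exp(-(\log n)^{3/2}/4)=n^{-\omega(1)}$. By the Mecke formula~\cite[Theorem~4.1]{LP}, the expected number of vertices with such a deviation is the integral of this probability against the intensity measure, which has total mass $n$. Summing over $Q$ completes the proof.
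\end{proof}

Let $\kappa^*$ be the maximum of the continuous function $F(r,r)$ on $[0,R]$. Any two points of $B(R/2)$ are within distance $R$, so $\kappa^*\ge F(R/2,R/2)=M(R/2)$.

\begin{lemma}[Lower bound on the degeneracy]\label{lem:kappa}
W.e.h.p., $\kappa\ge(1-o(1))\kappa^*=\Omega(n^{1-\alpha})$.
\end{lemma}

\begin{proof}
Let $F(q,q)=\kappa^*$. Since $M(q)\ge\kappa^*$, w.e.h.p.\ $B(q)$ contains a vertex. Every vertex $v\in B(q)$ satisfies $F(r(v),q)\ge\kappa^*$ by Lemma~\ref{lem:F}(a). By Lemma~\ref{lem:conc}, the subgraph induced by $V\cap B(q)$ has minimum degree at least $(1-o(1))\kappa^*$.
\end{proof}

\section{Sequential Radial Colouring with \texorpdfstring{$(1+\eps)\kappa$}{(1+eps) kappa} colours}

\subsection{Sequential Radial Colouring algorithm}

\paragraph{Bands.} Define
\[
L(x)=\frac{2\alpha}{\pi\beta}\,ne^{-(R/2+x)/2}=\Theta\big(\sqrt n\,e^{-x/2}\big),
\]
which is asymptotically the expected degree at radius $R/2+x$. A \emph{schedule} is a deterministic sequence of offsets $0\le x_0<\dots<x_m$ with $m=O(\log\log n)$ and $L(x_m)\ge\log^2n$. It partitions $V$ into the bands
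\begin{align*}
A_0&=\{v:\deg(v)\ge L(x_0)\},\\
A_i&=\{v:L(x_i)\le\deg(v)<L(x_{i-1})\}\qquad(1\le i\le m),\\
A_{m+1}&=\{v:\deg(v)<L(x_m)\}.
\end{align*}

\paragraph{Colouring process.} Vertices of larger degree have higher priority, with ties broken by identifiers. A colour of the palette is \emph{available} to a vertex if no neighbour holds it. In one \emph{trial} of RCTDEG, each uncoloured active vertex picks an available colour independently and uniformly at random. It keeps this colour for good unless a neighbour of higher priority has picked the same one. The partial colouring is therefore always proper. SRC activates $A_0,\dots,A_{m+1}$ one at a time, each for the number of trials given by Lemma~\ref{lem:band}.

As in~\cite{LLP}, the vertices know the model parameters and the palette.\footnote{We assume $|\Psi|\le n^3$, so that a colour fits in a message. A larger palette can be truncated, since we may assume $\eps\le1$.} One round suffices to exchange degrees and identifiers, and each trial takes two rounds of $O(\log n)$-bit messages. A vertex only has to compare its degree with the thresholds, record the colours of its neighbours and sample from the others. This proves the last sentence of Theorem~\ref{thm:main}, and the same applies to PRC.

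\subsection{Loads of the bands}

The \emph{load} $\ell_i$ is the maximum of $|N(v)\cap(A_0\cup\dots\cup A_i)|$ over $v\in A_i$, or $0$ if $A_i$ is empty. Clearly $\ell_{m+1}\le L(x_m)$. We set $x_{-1}=0$.

\begin{lemma}[Load bounds]\label{lem:load}
There is a constant $C_0=C_0(\alpha,C)$ such that, for every schedule and every fixed $\gamma>0$, w.e.h.p.
\begin{align}
\ell_i&\le(1+\gamma)\,e^{\alpha(x_i-x_{i-1})}\,\kappa&&(0\le i\le m),\label{eq:near}\\
\ell_i&\le C_0\,e^{\beta x_i-x_{i-1}/2}\,\kappa+\log^2n&&(1\le i\le m).\label{eq:far}
\end{align}
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$ with $e^{2\alpha\delta}<1+\gamma$, and put $r_i=R/2+x_i$. The condition $L(x_m)\ge\log^2n$ ensures that $r_i+\delta\le R$. We work on the events of Lemma~\ref{lem:kappa} and of Lemma~\ref{lem:conc} with $Q=\{r_0+\delta,\dots,r_m+\delta,R\}$.

By Lemma~\ref{lem:F}(a),(c), the expected degree is at least $(e^{\delta/2}-o(1))L(x_i)$ at radii up to $r_i-\delta$. It is at most $(e^{-\delta/2}+o(1))L(x_i)$ at radii from $r_i+\delta$ on. Since $L(x_i)\ge\log^2n$, Lemma~\ref{lem:conc} gives
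\begin{equation}\label{eq:sandwich}
V\cap B(r_i-\delta)\subseteq A_0\cup\dots\cup A_i\subseteq B(r_i+\delta)\qquad(0\le i\le m).
\end{equation}

Let $1\le i\le m$, and write $r=r_{i-1}-\delta$ and $q=r_i+\delta$. By~\eqref{eq:sandwich}, every vertex of $A_i$ has radius greater than $r$, and the neighbours counted by $\ell_i$ lie in $B(q)$. Lemmas~\ref{lem:F}(a) and~\ref{lem:conc} therefore give
\[
\ell_i\le(1+o(1))F(r,q)+o(\log^2n).
\]
We bound $F(r,q)$ in two ways. By Lemmas~\ref{lem:F}(a) and~\ref{lem:kappa},
\[
F(r,q)\le\frac{M(q)}{M(r)}\,F(r,r)\le(1+o(1))\,e^{\alpha(x_i-x_{i-1}+2\delta)}\,\kappa .
\]
As $\log^2n=o(\kappa)$, this proves~\eqref{eq:near}. By Lemma~\ref{lem:F}(b) and $\delta<1$,
\[
F(r,q)=O\big(ne^{-\alpha R/2}\,e^{\beta x_i-x_{i-1}/2}\big).
\]
As $ne^{-\alpha R/2}=\Theta(n^{1-\alpha})=O(\kappa)$, this proves~\eqref{eq:far}.

For $i=0$ we use instead that $F(r(v),r_0+\delta)\le M(r_0+\delta)\le(1+o(1))e^{\alpha(x_0+\delta)}\kappa^*$ for every vertex $v$. This gives~\eqref{eq:near} in the same way.
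\end{proof}

\subsection{Colouring a band}

The next lemma holds for arbitrary graphs and uses only the randomness of the algorithm.

\begin{lemma}[Colouring a band]\label{lem:band}
Fix $c>0$ and $\eta\in(0,1)$. Let a set $A$ of at most $2n$ vertices run RCTDEG with a palette of $K\ge n^c$ colours, while no other vertex tries colours of this palette. Suppose that each vertex of $A$ has at most $\ell\le(1-\eta)K$ neighbours that lie in $A$ or already hold a colour of the palette. Then, with probability $1-O(n^{-2})$, all of $A$ is coloured within $O(\log\log n)$ trials, and within $O(1)$ trials if $\ell\le n^{-c}K$.
\end{lemma}

\begin{proof}
Put $s=K-\ell\ge\eta K$. For $v\in A$, let $u(v)$ be the current number of uncoloured neighbours of $v$ in $A$. At most $\ell-u(v)$ neighbours hold a colour of the palette, so $v$ has at least $s+u(v)$ available colours. Call $u(v)/(s+u(v))$ the \emph{risk} of $v$. Risks never increase, and initially they are at most $\ell/K\le1-\eta$.

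Condition on the history up to a time at which all risks are at most $p$. We claim that, for every $S\subseteq A$ and $t\ge1$,
\begin{equation}\label{eq:survive}
\Pr[\text{all vertices of $S$ are uncoloured after $t$ further trials}]\le p^{t|S|}.
\end{equation}
Indeed, reveal the picks of each trial in order of decreasing priority. Whether $v$ fails is decided as soon as its own pick is revealed. Whatever was revealed before, at most $u(v)$ of its available colours make it fail, so it fails with conditional probability at most $p$. Multiplying these bounds gives~\eqref{eq:survive}.

Fix a constant integer $t\ge2$ with $(1-\eta)^{t-2}\le\eta/e^2$. Suppose that all risks are at most $p$, where $n^{-c/4}\le p\le1-\eta$. Let $k=\lceil p^2s\rceil$, so that $k\ge\eta p^2K\ge\eta n^{c/2}$. Apply~\eqref{eq:survive} to each set of $k$ neighbours of $v$ in $A$. After $t$ further trials,
\[
\Pr[u(v)\ge k]\le\binom Kk\,p^{tk}\le\Big(\frac{eKp^t}{k}\Big)^k\le\Big(\frac{e\,p^{t-2}}{\eta}\Big)^k\le e^{-k}.
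\]
So w.e.h.p.\ every $v\in A$ has $u(v)<p^2s$, and all risks are at most $p^2$.

Starting from $p=1-\eta$, we need $O(\log\log n)$ such squarings to bring all risks down to at most $n^{-c/4}$. If $\ell\le n^{-c}K$, we need none. Finally, by~\eqref{eq:survive} with $|S|=1$, a given vertex is uncoloured after $\lceil12/c\rceil$ more trials with probability at most $n^{-3}$. A union bound over $A$ finishes the proof.
\end{proof}

\subsection{Proof of the near-degeneracy bound}

\begin{lemma}[Geometric schedule]\label{lem:schedule}
For every fixed $\eps>0$ there is a schedule for which w.e.h.p.\ all loads are at most $(1+\eps/2)\kappa$.
\end{lemma}

\begin{proof}
Choose a constant $X>0$ with $C_0e^{(1-\alpha)(1-X)/2}\le1/2$. Then choose a constant $\xi\in(0,1-\alpha]$ with $(1+\eps/4)e^{\alpha\xi(1+X)}\le1+\eps/2$. Set
\[
x_i=\min\{(1+\xi)^i-1,\ \alpha\log n\},
\]
and let $m=O(\log\log n)$ be the first index with $x_m=\alpha\log n$. Then $L(x_m)=\Theta(n^{(1-\alpha)/2})$, so this is a schedule and $\ell_{m+1}=O(\sqrt\kappa)$.

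For $0\le i\le m$ we have $x_i-x_{i-1}\le\xi(1+x_{i-1})$. If $x_{i-1}\le X$, then~\eqref{eq:near} with $\gamma=\eps/4$ gives $\ell_i\le(1+\eps/2)\kappa$. Moreover, $\beta\xi\le(1-\alpha)/2$ implies
\[
\beta x_i-\frac{x_{i-1}}2=\beta(x_i-x_{i-1})-(1-\alpha)x_{i-1}\le\frac{(1-\alpha)(1-x_{i-1})}2 .
\]
So~\eqref{eq:far} gives
\begin{equation}\label{eq:decay}
\ell_i\le C_0\,e^{(1-\alpha)(1-x_{i-1})/2}\,\kappa+\log^2n\qquad(1\le i\le m),
\end{equation}
which is at most $\kappa$ if $x_{i-1}>X$.
\end{proof}

In the remaining proofs we fix a graph with $|V|\le2n$ that satisfies Lemma~\ref{lem:kappa} and the load bounds for the chosen schedule. These events hold w.e.h.p.\ and do not involve $\Psi$. We apply Lemma~\ref{lem:band} once for each band, so the total failure probability is $O(n^{-2}\log\log n)=O(1/n)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, item 1]
Use the schedule of Lemma~\ref{lem:schedule}. While $A_i$ is active, all coloured vertices lie in $A_0\cup\dots\cup A_i$. So Lemma~\ref{lem:band} applies with $K=|\Psi|$, $\ell=\ell_i$, $\eta=\eps/(2+2\eps)$ and $c=(1-\alpha)/2$. Each of the $O(\log\log n)$ bands takes $O(\log\log n)$ rounds.
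\end{proof}

\section{Parallel Radial Colouring with \texorpdfstring{$O(\kappa\log\log n)$}{O(kappa log log n)} colours}

Let $|\Psi|\ge a\kappa\log\log n$ for a constant $a>0$, and use the schedule of Lemma~\ref{lem:schedule} with $\eps=1$. PRC splits $\Psi$ evenly into $b=\lfloor(a/3)\log\log n\rfloor$ subpalettes, each of size at least $3\kappa$. Band $A_i$ runs RCTDEG on subpalette number $i\bmod b$ during phase number $\lfloor i/b\rfloor$. There are $O(1)$ phases, and only one if $a$ is large.

\begin{proof}[Proof of Theorem~\ref{thm:main}, item 2]
Bands in the same phase use disjoint subpalettes, and bands that share a subpalette run in order of increasing index. So Lemma~\ref{lem:band} applies to $A_i$ with $K\ge3\kappa$, $\ell=\ell_i\le3\kappa/2$ and $\eta=1/2$. Each phase takes $O(\log\log n)$ rounds.
\end{proof}

The loads decay so quickly that all but constantly many bands need only very small palettes. This gives the following improvement, which is not needed for Theorem~\ref{thm:main}.

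\begin{corollary}[Combining SRC and PRC]\label{cor:hybrid}
For every fixed $\eps>0$, an HRG can be coloured from any palette of size $|\Psi|\ge(1+\eps)\kappa$ in $O(\log\log n)$ CONGEST rounds, with probability $1-O(1/n)$.
\end{corollary}

\begin{proof}
Use the schedule of Lemma~\ref{lem:schedule}, and let $j$ be a large constant. Give each band $A_i$ with $i>j$ a private subpalette of $\lfloor|\Psi|/i^2\rfloor$ colours. At least $(1-1/j)|\Psi|\ge(1+3\eps/4)\kappa$ colours remain. With these, SRC colours $A_0,\dots,A_j$ in $O(\log\log n)$ rounds, as in item~1.

For $j<i\le m$ we have $x_{i-1}\ge\xi(i-1)$, so~\eqref{eq:decay} gives $\ell_i\le\kappa/(4i^2)+\log^2n$ if $j$ is large enough. Recall that $\ell_{m+1}=O(\sqrt\kappa)$ and $m=O(\log\log n)$. Thus each band with $i>j$ has a subpalette of size at least $\max\{2\ell_i,n^{(1-\alpha)/2}\}$. By Lemma~\ref{lem:band}, all these bands can be coloured simultaneously in $O(\log\log n)$ rounds.
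\end{proof}

\section{Sequential Radial Colouring with \texorpdfstring{$\kappa^{1+\eps}$}{kappa to the 1+eps} colours}

With a polynomially larger palette, constantly many bands suffice, and we need only~\eqref{eq:near}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, item 3]
Put $\xi=\eps(1-\alpha)/2$ and $m=\lceil\alpha/\xi\rceil$, and use the schedule $x_i=\min\{i\xi,\alpha\}\log n$. By~\eqref{eq:near} with $\gamma=1$, and since $\ell_{m+1}=O(\sqrt\kappa)$, all loads are at most $2n^{\alpha\xi}\kappa$. On the other hand, $|\Psi|\ge\kappa^\eps\cdot\kappa=\Omega(n^{2\xi}\kappa)$. Hence $\ell_i\le n^{-\xi}|\Psi|$ for all $i$. By Lemma~\ref{lem:band} with $c=\xi$ and $\eta=1/2$, each of the $m+2=O(1)$ bands takes $O(1)$ rounds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMRS} S.~Baguley, Y.~Maus, J.~Ruff and G.~Skretas. Hyperbolic random graphs: clique number and degeneracy with implications for colouring. \emph{STACS}, 2025. arXiv:2410.11549.

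\bibitem{BE} L.~Barenboim and M.~Elkin. Sublogarithmic distributed MIS algorithm for sparse graphs using Nash-Williams decomposition. \emph{Distributed Computing} 22, 2010.

\bibitem{BEPS} L.~Barenboim, M.~Elkin, S.~Pettie and J.~Schneider. The locality of distributed symmetry breaking. \emph{Journal of the ACM} 63(3), 2016. arXiv:1202.1983.

\bibitem{GL} M.~Ghaffari and C.~Lymouri. Simple and near-optimal distributed coloring for sparse graphs. \emph{DISC}, 2017. arXiv:1708.06275.

\bibitem{GPP} L.~Gugelmann, K.~Panagiotou and U.~Peter. Random hyperbolic graphs: degree sequence and clustering. \emph{ICALP}, 2012. arXiv:1205.1470.

\bibitem{HKMT} M.~M. Halld\'orsson, F.~Kuhn, Y.~Maus and T.~Tonoyan. Efficient randomized distributed coloring in CONGEST. \emph{STOC}, 2021. arXiv:2012.14169.

\bibitem{KPKVB} D.~Krioukov, F.~Papadopoulos, M.~Kitsak, A.~Vahdat and M.~Bogu\~n\'a. Hyperbolic geometry of complex networks. \emph{Physical Review E} 82, 036106, 2010.

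\bibitem{LLP} K.~Lakis, J.~Lengler and A.~Pittet. Distributed colouring with $4/3\chi$ colours for hyperbolic random graphs. arXiv:2607.20360, 2026.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{MR} Y.~Maus and J.~Ruff. On distributed colouring of hyperbolic random graphs. arXiv:2505.19109, 2025.

\bibitem{MRSS} Y.~Maus, J.~Ruff, S.~Simons and G.~Skretas. Distributed symmetry breaking on hyperbolic random graphs. arXiv:2607.09170, 2026.

\end{thebibliography}

\appendix
\section{The original thresholds}\label{app:original}

We check that the proof applies to the bands defined in~\cite{LLP}. Their thresholds are the exact expected degrees $F(R/2+x_i,R)=(1+o(1))L(x_i)$. The factor $1+o(1)$ does not affect~\eqref{eq:sandwich}, so Lemma~\ref{lem:load} remains valid.

\paragraph{Items 1 and 2.} The offsets start at $0$ and advance in steps of $1/\log\log n$ until they reach a sufficiently large constant $x_{\mathrm{crit}}$. For these bands,~\eqref{eq:near} with $\gamma=\eps/4$ gives $\ell_i\le(1+\eps/2)\kappa$. Afterwards the steps satisfy
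\[
x_i-x_{i-1}\le\beta^{-1}\log\big(1+ke^{(1-\alpha)x_{i-1}}\big)
\]
for a sufficiently small constant $k>0$, with equality except possibly at the last step. Beyond a constant these offsets grow geometrically, so $m=O(\log\log n)$. Moreover $e^{\beta x_i-x_{i-1}/2}\le e^{-(1-\alpha)x_{\mathrm{crit}}}+k$, so~\eqref{eq:far} gives $\ell_i\le\kappa$. The last threshold is of order $\log^2n$, with a large constant, so $\ell_{m+1}=o(\kappa)$. Thus the conclusion of Lemma~\ref{lem:schedule} holds.

\paragraph{Item 3.} Here $x_0=\Theta(\log\log n)$, there are constantly many steps of length at most $\eps(1-\alpha)\alpha^{-1}\log n$, and the last threshold is $\Theta(n^{1-\alpha})$. By~\eqref{eq:near}, $\ell_0\le\kappa(\log n)^{O(1)}$. By~\eqref{eq:far}, $\ell_i=O(n^{\eps(1-\alpha)\beta/\alpha}\kappa)$ for $1\le i\le m$. Finally, $\ell_{m+1}=O(\kappa)$. Since $\beta<\alpha$, all loads are polynomially smaller than $\kappa^{1+\eps}$, and Lemma~\ref{lem:band} again gives $O(1)$ rounds per band.

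\end{document}
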